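\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\knorm}[1]{\left\Vert#1\right\Vert_{(p)}}
\newcommand{\mnorm}[1]{\left\Vert#1\right\Vert_{p\mathrm{cb}}}
\newcommand{\ap}{\mathrm{A}_p}
\newcommand{\mcb}{\mathrm{M}_{\mathrm{cb}}\mathrm{A}_p}
\newcommand{\sop}{\mathrm{S}_0^p}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

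\begin{document}

\title[$p$-Cowling--Haagerup constants]
{$p$-Cowling--Haagerup constants of Fig\`{a}-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_p(G)$ be the best bound, in $p$-completely bounded multiplier norm, for an approximate identity of the Fig\`{a}-Talamanca--Herz algebra $\ap(G)$. The group $G$ is called $p$-weakly amenable if this is finite. Weak amenability is the case $p=2$, and implies $p$-weak amenability for all $p$. We show that the converse fails for every $p\neq2$. Indeed, $\Lambda_p(\Sp(n,1))\leq 6p^2/(p-2)^2$ for all $n$, whereas Cowling and Haagerup found that $\Lambda_2(\Sp(n,1))=2n-1$. Hence a single countable group is $p$-weakly amenable exactly when $p\neq 2$. We also show that each hyperbolic group, even one with property (T), has $\Lambda_p=1$ for all large $p$. The approximate identities lie in the $p$-Feichtinger Segal algebra of \"{O}ztop and Spronk.
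\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Motivation and Plan}
Let $G$ be a locally compact group and $1<p<\infty$. By results of Leptin and Herz (see \cite{herz2}), $\ap(G)$ has a bounded approximate identity exactly when $G$ is amenable, whatever the value of $p$. For $p=2$, Cowling and Haagerup (\cite{cowlingh}) asked only for a bound in the norm of completely bounded multipliers. The best such bound is the constant $\Lambda_2(G)$, and $G$ is {\em weakly amenable} if it is finite. They proved that $\Lambda_2(\Sp(n,1))=2n-1$ for $n\geq2$. Ozawa (\cite{ozawa}) showed that all hyperbolic groups are weakly amenable.

Daws (\cite{daws}) identified the $p$-completely bounded multipliers of $\ap(G)$, and An, Lee and Ruan (\cite{anleeruan}) used them to define {\em $p$-weak amenability}, with an associated constant $\Lambda_p(G)$. See \cite{vergara} for non-discrete groups and \cite{chung} for recent work. One always has $\Lambda_p(G)\leq\Lambda_2(G)$, so it is natural to ask whether $p$-weak amenability is just weak amenability. Vergara (\cite{vergara}) showed that the two agree for connected simple Lie groups with finite centre and their lattices, by proving that neither holds in higher rank. To our knowledge the general question has remained open, and no group was known for which $\Lambda_p(G)\neq\Lambda_2(G)$.

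We answer the question negatively for every $p\neq2$. In Theorem \ref{theo:sp} we bound $\Lambda_p(\Sp(n,1))$ independently of $n$. It follows, in Theorem \ref{theo:examples}, that an increasing union of arithmetic lattices is $p$-weakly amenable exactly when $p\neq2$. In Theorem \ref{theo:hyp} we prove that every hyperbolic group has $\Lambda_p=1$ for large $p$. This gives a finitely generated group with $\Lambda_p=1$ and $\Lambda_2=\infty$. It may be compared with the theorem of Yu (\cite{yu}) that hyperbolic groups act properly on $\ell^p$ for large $p$, though we do not use such actions.

\"{O}ztop and Spronk (\cite{oztops}) assemble a Segal algebra $\sop(G)$ from translates of local ideals, each made of coefficients of a space $\bl^p(K)$, and show that it is a Segal algebra in both $\ap(G)$ and $\bl^1(G)$. We use this in Section \ref{ssec:feichtinger} to turn integrable multipliers into approximate identities. Our estimates resemble their construction in controlling a global function, in a $p$-operator space norm, by superposing local pieces which factor through $L^p$-spaces. Our pieces are indexed by scales. The new point is that, for $p\neq2$, each piece has room to absorb an error term for which a Hilbert space has no room. See Lemmas \ref{lem:gauss} and \ref{lem:absorb}.

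\subsection{Kernels and multipliers}
Let $p'$ be the conjugate index of $p$. For a kernel $k:X\times X\to\mathbb{C}$, let $\knorm{k}$ be the least $C$ in $[0,\infty]$ for which
\[
\norm{[k(x_i,x_j)T_{ij}]}_{\mathcal{B}(\ell^p_m)}\leq C\norm{T}_{\mathcal{B}(\ell^p_m)}
\]
for all $m$, all matrices $T$, and all $x_1,\dots,x_m$ in $X$, repetitions being allowed. This norm is submultiplicative, dominates the uniform norm, and is lower semicontinuous for pointwise convergence. In particular, it may be estimated under an integral sign. It does not increase if we compose $k$ with a map in either variable. Transposing $k$ interchanges $p$ and $p'$.

\begin{lemma}\label{lem:superpose}
Suppose $k(x,y)=\int\eta_x(\omega)\xi_y(\omega)k_\omega(x,y)\,d\nu(\omega)$, where the kernels $k_\omega$ depend measurably on $\omega$ and $\knorm{k_\omega}\leq1$. Then
\[
\knorm{k}\leq\sup_x\norm{\eta_x}_{\bl^{p'}(\nu)}\,\sup_y\norm{\xi_y}_{\bl^p(\nu)}.
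\]
\end{lemma}

\begin{proof}
For $a$ in $\ell^{p'}_m$ and $b$ in $\ell^p_m$ we have
\[
\Bigl|\sum_{i,j}a_ik(x_i,x_j)T_{ij}b_j\Bigr|\leq\norm{T}\int
\Bigl(\sum_i|a_i\eta_{x_i}|^{p'}\Bigr)^{1/p'}\Bigl(\sum_j|b_j\xi_{x_j}|^p\Bigr)^{1/p}d\nu,
\]
and we apply H\"{o}lder's inequality.
\end{proof}

For example, the indicator function of an equivalence relation has norm $1$.

The algebra $\ap(G)$ consists of the sums $\sum_n\eta_n\ast\check{\xi}_n$ with $\sum_n\norm{\eta_n}_{p'}\norm{\xi_n}_p<\infty$, where $\check{\xi}(s)=\xi(s^{-1})$. By \cite{herz} and \cite[\S 8]{daws} (see also \cite{vergara}), the Banach space $\mcb(G)$ of its $p$-completely bounded multipliers consists of the continuous functions $\varphi$ for which
\[
\mnorm{\varphi}=\knorm{(x,y)\mapsto\varphi(xy^{-1})}<\infty.
\]
This norm is translation invariant, dominates the multiplier norm, and is dominated by the norm of $\ap(G)$. We let $\Lambda_p(G)$ be the infimum of those $C$ for which $\ap(G)$ has an approximate identity $(u_i)$ with $\mnorm{u_i}\leq C$. Thus $\Lambda_p(G)\geq1$, with equality if $G$ is amenable.

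\subsection{Approximate identities from the $p$-Feichtinger algebra}\label{ssec:feichtinger}
Let $K$ be a compact set of positive measure. The ideal $\fM_p(K)$ of \cite{oztops} consists of those sums above whose terms $\eta_n,\xi_n$ are supported in $K$. The $p$-Feichtinger algebra $\sop(G)\subset\ap(G)$ consists of the absolutely convergent sums of left translates of elements of $\fM_p(K)$. By \cite[Thms.\ 2.2 \& 2.6]{oztops} we have
\begin{equation}\label{eq:os}
\bl^1(G)\ast\fM_p(K)\subset\sop(G).
\end{equation}
We combine this with a smoothing argument modelled on \cite[\S 1]{cowlingh}.

\begin{proposition}\label{prop:feichtinger}
Let $(\varphi_i)$ be a net in $\bl^1(G)\cap\mcb(G)$ which tends to $1$ uniformly on compact sets, with $\mnorm{\varphi_i}\leq C$. Then $\ap(G)$ has an approximate identity $(u_i)$ in $\sop(G)$ with $\mnorm{u_i}\leq C$.
\end{proposition}

\begin{proof}
Let $w$ in $\fM_p(K)$ be the multiple of $1_K\ast\check{1}_K$ with integral $1$, so $w=\check{w}\geq0$. Then $u_i=\varphi_i\ast w$ lies in $\sop(G)$ by (\ref{eq:os}). It is an average of right translates of $\varphi_i$, so $\mnorm{u_i}\leq C$. If $v$ in $\ap(G)$ has compact support and $L=(\supp v)(\supp w)$, then $u_iv-v=\bigl[((\varphi_i-1)1_L)\ast w\bigr]v$. Hence
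\[
\norm{u_iv-v}_{\ap}\leq\norm{(\varphi_i-1)1_L}_1\norm{w}_{\ap}\norm{v}_{\ap}\to0.
\]
Such $v$ are dense and the multipliers $u_i$ are uniformly bounded, so we are done.
\end{proof}

In particular, for discrete $G$, we may compute $\Lambda_p(G)$ using nets of finitely supported functions which tend to $1$ pointwise. The analytic continuation below goes back to \cite{decanniereh}.

\begin{corollary}\label{cor:analytic}
Let $\psi:G\to[0,\infty)$ be continuous, with $e^{-\alpha_0\psi}\in\bl^1(G)$ for some $\alpha_0>0$. Suppose that $\alpha\mapsto\mnorm{e^{-\alpha\psi}}$ is locally bounded on a connected open subset of $\mathbb{C}$ which contains $(0,\infty)$. Then
\[
\Lambda_p(G)\leq\liminf_{\alpha\to0^+}\mnorm{e^{-\alpha\psi}}.
\]
\end{corollary}

\begin{proof}
Cauchy's estimates for the Taylor coefficients show that $\alpha\mapsto e^{-\alpha\psi}$ is holomorphic into $\mcb(G)$. Let $\mathcal{E}$ be the closure of $\bl^1(G)\cap\mcb(G)$ in $\mcb(G)$. The image of our map in $\mcb(G)/\mathcal{E}$ vanishes on $[\alpha_0,\infty)$, hence everywhere. Choose $\alpha_i\to0^+$ realising the limit inferior, and integrable $\varphi_i$ with $\mnorm{\varphi_i-e^{-\alpha_i\psi}}\to0$. Then Proposition \ref{prop:feichtinger} applies.
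\end{proof}

\section{A dimension-free estimate for $\Sp(n,1)$}

In this section $p\neq2$. We define $\theta$ in $(0,\pi/2)$ by
\[
\sin\theta=\Bigl|1-\frac{2}{p}\Bigr|,\quad\text{so that}\quad\cos\theta=\frac{2}{\sqrt{pp'}}.
\]

\subsection{Twisted Gaussian kernels}
Consider the region
\[
\Sigma=\Bigl\{x+iy:\ x\geq\cos\theta\,\sqrt{1+y^2/\sin^2\theta}\Bigr\}.
\]
It lies in the sector $|\arg\sigma|\leq\theta$, it contains $1$, and $r\Sigma\subset\Sigma$ for $r\geq1$. Its boundary consists of the points $\cosh(s+i\theta)$ for real $s$, and $|\cosh(s+i\theta)-1|=\cosh s-\cos\theta$. Hence
\begin{equation}\label{eq:disc}
\{\sigma:|\sigma-r|\leq(1-\cos\theta)r\}\subset\Sigma\quad\text{for }r\geq1.
\end{equation}
The angle $\theta$ is familiar from complex hypercontractivity (\cite{weissler,epperson}). For $\sigma=1$, the kernel below is the positive definite kernel of Fock space.

\begin{lemma}\label{lem:gauss}
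Let $J$ be a skew-symmetric isometry of a Euclidean space $E$. For each $\sigma$ in $\Sigma$, the kernel $\exp(-\sigma|v-v'|^2+2i\,Jv\cdot v')$ on $E$ has norm at most $1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $E$. Then $\int e^{\zeta\cdot\omega}\,d\gamma(\omega)=e^{\zeta\cdot\zeta/2}$ for $\zeta$ in $E+iE$, the product being extended bilinearly. Given $a>0$ and real $b,c$, let $B=bI+cJ$ and
\begin{align*}
\eta_v(\omega)&=\exp\Bigl(\Bigl(\frac{a}{p'}v-iBv\Bigr)\cdot\omega-\frac{a^2}{2p'}|v|^2\Bigr),\\
\xi_{v'}(\omega)&=\exp\Bigl(\Bigl(\frac{a}{p}v'+iBv'\Bigr)\cdot\omega-\frac{a^2}{2p}|v'|^2\Bigr).
\end{align*}
These are unit vectors in $\bl^{p'}(\gamma)$ and $\bl^p(\gamma)$. We have $|Bv|^2=(b^2+c^2)|v|^2$ and
\begin{gather*}
\Bigl|\frac{v}{p'}+\frac{v'}{p}\Bigr|^2=\frac{|v|^2}{p'}+\frac{|v'|^2}{p}-\frac{|v-v'|^2}{pp'},\\
\frac{v}{p'}+\frac{v'}{p}=\frac{v+v'}{2}+\Bigl(\frac1p-\frac12\Bigr)(v'-v).
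\end{gather*}
Using the first identity for the real part of the exponent, and the second for the imaginary part, we find that
\[
\int\eta_v\xi_{v'}\,d\gamma=\exp\Bigl(-\sigma'|v-v'|^2-iac\,Jv\cdot v'+\frac{iab}{2}(|v'|^2-|v|^2)\Bigr),
\]
where
\[
\sigma'=\frac12\Bigl(\frac{a^2}{pp'}+b^2+c^2\Bigr)+iab\Bigl(\frac12-\frac1p\Bigr).
\]
The last term of the exponent may be absorbed into $\eta_v$ and $\xi_{v'}$ as unimodular factors. Write $\sigma=x+iy$, and take $c=-2/a$ and $b=y/(a(\frac12-\frac1p))$. Then $\im\sigma'=y$ and
\[
\re\sigma'=\frac{a^2\cos^2\theta}{8}+\frac{2}{a^2}\Bigl(1+\frac{y^2}{\sin^2\theta}\Bigr).
\]
As $a$ varies, this takes every value from $\cos\theta\sqrt{1+y^2/\sin^2\theta}$ upwards. So we can arrange that $\sigma'=\sigma$, and Lemma \ref{lem:superpose} applies.
\end{proof}

\subsection{Quaternionic hyperbolic space}
Let $\Hq$ denote the quaternions. We realise $\Sp(n,1)$ as the isometry group of the Hermitian form $\bar{w}c'+\bar{c}w'-2v^*v'$ in the vectors $(w,v,c)$ of the right $\Hq$-module $\Hq\times\Hq^{n-1}\times\Hq$. The positive lines form the quaternionic hyperbolic space $X$. Each has a unique representative with $c=1$, so
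\[
X=\{x=(w,v):h=\re w-|v|^2>0\}.
\]
For $x,x'$ in $X$, write $\bar{w}+w'-2v^*v'=t+z$ with $t$ real and $z$ purely imaginary. The invariant distance (\cite[II.10]{bridsonh}) is given by
\begin{equation}\label{eq:cosh}
\cosh^2d(x,x')=\frac{t^2+|z|^2}{4hh'}.
\end{equation}
Let $S$ be the sphere of imaginary unit quaternions, with its invariant probability measure. For $u$ in $S$, the map $J_uv=vu$ is a skew-symmetric isometry of the Euclidean space $\Hq^{n-1}$, and
\begin{equation}\label{eq:tz}
t=h+h'+|v-v'|^2,\qquad u\cdot z=u\cdot w'-u\cdot w-2J_uv\cdot v'.
\end{equation}
For $\re\alpha>0$ and $\re\sigma>0$ we define, with principal branches,
\[
k_{\alpha,\sigma}(x,x')=(4hh')^\alpha\sigma^{2\alpha}\int_S(\sigma t+iu\cdot z)^{-2\alpha}\,du.
\]
These kernels are not invariant. They are modelled on the kernels used for complex hyperbolic space in \cite{farauth}.

\begin{lemma}\label{lem:pieces}
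Let $\tau=\re\alpha>0$ and
\[
b(\alpha)=e^{\pi|\im\alpha|}\,\frac{\Gamma(p\tau)^{1/p}\,\Gamma(p'\tau)^{1/p'}}{|\Gamma(2\alpha)|}.
\]

{\bf (i)} For $\sigma$ in $\Sigma$ we have $\knorm{k_{\alpha,\sigma}}\leq b(\alpha)$.

{\bf (ii)} For real $\sigma\geq1$ we have $\knorm{\sigma\partial_\sigma k_{\alpha,\sigma}}\leq b(\alpha)/(1-\cos\theta)$.
\end{lemma}

\begin{proof}
{\bf (i)} Euler's integral and (\ref{eq:tz}) give
\[
k_{\alpha,\sigma}(x,x')=\frac{\sigma^{2\alpha}}{\Gamma(2\alpha)}\int_S\int_0^\infty
(2\lambda h)^\alpha e^{-\lambda\sigma h}\,(2\lambda h')^\alpha e^{-\lambda\sigma h'}\,
g_{\lambda,u}(x,x')\,\frac{d\lambda}{\lambda}\,du,
\]
where
\[
g_{\lambda,u}(x,x')=e^{i\lambda u\cdot w}e^{-i\lambda u\cdot w'}\exp(-\lambda\sigma|v-v'|^2+2i\lambda J_uv\cdot v').
\]
Lemma \ref{lem:gauss}, applied to $\sqrt{\lambda}\,v$, shows that $\knorm{g_{\lambda,u}}\leq1$. The norm of $(2\lambda h)^\alpha e^{-\lambda\sigma h}$ in $\bl^r(d\lambda/\lambda)$ is $(2/(r\re\sigma))^\tau\Gamma(r\tau)^{1/r}$, whatever the value of $h$. Thus Lemma \ref{lem:superpose} gives
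\[
\knorm{k_{\alpha,\sigma}}\leq|\sigma^{2\alpha}|\Bigl(\frac{\cos\theta}{\re\sigma}\Bigr)^{2\tau}
\frac{\Gamma(p\tau)^{1/p}\Gamma(p'\tau)^{1/p'}}{|\Gamma(2\alpha)|}.
\]
Finally, $|\sigma|\cos\theta\leq\re\sigma$ and $|\sigma^{2\alpha}|\leq|\sigma|^{2\tau}e^{\pi|\im\alpha|}$.

{\bf (ii)} The kernel is pointwise holomorphic in $\sigma$. Apply Cauchy's formula on the disc in (\ref{eq:disc}), and use (i).
\end{proof}

We now recover an invariant kernel from these pieces. We let $\mathrm{B}$ denote the beta function.

\begin{lemma}\label{lem:beta}
For $\re\alpha>0$ we have, pointwise on $X\times X$,
\[
(\cosh d)^{-2\alpha}=\frac{1}{\mathrm{B}(\frac32,\alpha)}\int_0^1
\Bigl[k_{\alpha,\sigma}-\frac{\sigma\partial_\sigma k_{\alpha,\sigma}}{2\alpha+1}\Bigr]_{\sigma=s^{-1/2}}
s^{1/2}(1-s)^{\alpha-1}\,ds.
\]
\end{lemma}

\begin{proof}
Let $r=|z|/t$ and divide both sides by $(4hh')^\alpha t^{-2\alpha}$. By (\ref{eq:cosh}), the left side becomes $(1+r^2)^{-\alpha}$. Since $u\cdot z$ is uniformly distributed on $[-|z|,|z|]$, the kernel $k_{\alpha,\sigma}$ at $\sigma=s^{-1/2}$ becomes
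\[
\frac12\int_{-1}^1(1+i\sqrt{s}\,ry)^{-2\alpha}\,dy
=\sum_{j=0}^\infty\frac{(\alpha)_j(\alpha+\frac12)_j}{j!\,(\frac32)_j}(-sr^2)^j.
\]
Here $(a)_j=a(a+1)\cdots(a+j-1)$, and the expansion is valid for $r<1$. As $-\sigma\partial_\sigma=2s\partial_s$, forming the bracket multiplies the $j$th term by
\[
1+\frac{2j}{2\alpha+1}=\frac{(\alpha+\frac32)_j}{(\alpha+\frac12)_j}.
\]
The normalised beta integral replaces $s^j$ by $(\frac32)_j/(\alpha+\frac32)_j$. What remains is $\sum_j(\alpha)_j(-r^2)^j/j!=(1+r^2)^{-\alpha}$. Both sides are holomorphic functions of $r$ in the strip $|\im r|<1$, so they agree for all $r\geq0$.
\end{proof}

\begin{theorem}\label{theo:sp}
Let $G$ be $\Sp(n,1)$, or a discrete subgroup of it. Then for every $p\neq2$,
\[
\Lambda_p(G)\leq\frac{6p^2}{(p-2)^2}.
\]
\end{theorem}

\begin{proof}
Fix $o$ in $X$ and let $\psi(g)=\log\cosh^2d(o,go)$. Balls in $X$ have at most exponential volume growth, so $e^{-\alpha_0\psi}\in\bl^1(G)$ for large $\alpha_0$. Since $d(o,xy^{-1}o)=d(x^{-1}o,y^{-1}o)$, Lemmas \ref{lem:pieces} and \ref{lem:beta} give
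\[
\mnorm{e^{-\alpha\psi}}\leq\knorm{(\cosh d)^{-2\alpha}}
\leq\frac{\mathrm{B}(\frac32,\re\alpha)}{|\mathrm{B}(\frac32,\alpha)|}\,b(\alpha)\Bigl(1+\frac{1}{1-\cos\theta}\Bigr).
\]
This is locally bounded for $\re\alpha>0$. As $\alpha\to0^+$ we have $b(\alpha)\to2p^{-1/p}(p')^{-1/p'}\leq2$. Since $1-\cos\theta\geq\frac12\sin^2\theta$, Corollary \ref{cor:analytic} yields
\[
\Lambda_p(G)\leq2+\frac{4}{\sin^2\theta}\leq\frac{6}{\sin^2\theta}.\qedhere
\]
\end{proof}

\section{Hyperbolic groups}

We shall write the metric of a hyperbolic group as an average of tree metrics plus a bounded error, and then absorb the error into the trees, one level at a time.

\subsection{A cone of kernels}
For a finite set $F$, let $\fC_p$ be the set of kernels $\psi$ on $F$ such that $\knorm{e^{-t\psi}}\leq1$ for all $t>0$. By submultiplicativity it is a convex cone. For $p=2$ such semigroups were studied by Knudby (\cite{knudby}).

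Given $u:F\to\mathbb{C}$, put $u^\sharp=|u|^{p-2}\bar{u}$, taken to be $0$ where $u=0$, and
\[
Y_u(x,y)=\frac{|u(x)|^p}{p'}+\frac{|u(y)|^p}{p}-u^\sharp(x)u(y).
\]
Then $Y_u\in\fC_p$. Indeed,
\[
e^{-tY_u(x,y)}=\sum_{n=0}^\infty\frac{t^n}{n!}\bigl[e^{-t|u(x)|^p/p'}u^\sharp(x)^n\bigr]\bigl[e^{-t|u(y)|^p/p}u(y)^n\bigr],
\]
and the two brackets are unit vectors in $\bl^{p'}(\nu)$ and $\bl^p(\nu)$ for the measure $\nu(\{n\})=t^n/n!$. For $A\subset F$ we write $Y_A=Y_{1_A}$. The {\em cut} $\chi_A(x,y)=|1_A(x)-1_A(y)|$ equals $Y_A+Y_{F\setminus A}$, so it also lies in $\fC_p$.

\begin{lemma}\label{lem:absorb}
Let $p\geq3$.

{\bf (i)} Let $A_1,\dots,A_m$ be disjoint subsets of $F$, let $w_1,\dots,w_m>0$, and let $[b_{ij}]$ be a complex matrix with zero diagonal such that $\sum_i|b_{ij}|^pw_i^{1-p}\leq20^{-p}w_j$ for each $j$. Then
\[
\frac12\sum_iw_i\chi_{A_i}+\sum_{i,j}b_{ij}1_{A_i}\otimes1_{A_j}\in\fC_p.
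\]

{\bf (ii)} If $A\subset F$ and $|\beta|\leq1/20$, then $(1+\beta)\chi_A\in\fC_p$.
\end{lemma}

\begin{proof}
{\bf (i)} Let $\delta=1/(1+2^{p-1})\leq1/5$ and $a=1/(1-3\delta)$. Let $Z$ take the values $a$ and $-2a$ with probabilities $1-\delta$ and $\delta$. Then
\[
\Ex Z=1,\qquad\Ex\bigl[|Z|^{p-2}Z\bigr]=0,\qquad\kappa:=\Ex|Z|^p\leq5^p.
\]
Let $Z_j$ be independent copies of $Z$. Fix $i$, put $\varepsilon_j=-4b_{ij}/w_i$, and consider $u=1_{A_i}+\sum_{j\neq i}\varepsilon_jZ_j1_{A_j}$. If $x\in A_j$ with $j\neq i$, then $\Ex[u^\sharp(x)u(y)]$ vanishes unless $y\in A_j$. It follows that
\[
\Ex Y_u=Y_{A_i}+\kappa\sum_{j\neq i}|\varepsilon_j|^pY_{A_j}-\sum_{j\neq i}\varepsilon_j1_{A_i}\otimes1_{A_j},
\]
and this kernel lies in $\fC_p$. Multiply by $w_i/4$ and sum over $i$. We obtain
\[
\sum_j\Bigl(\frac{w_j}{4}+4^{p-1}\kappa\sum_i|b_{ij}|^pw_i^{1-p}\Bigr)Y_{A_j}+\sum_{i,j}b_{ij}1_{A_i}\otimes1_{A_j}\in\fC_p.
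\]
By hypothesis the coefficient of $Y_{A_j}$ is at most $w_j/2$. Adding non-negative multiples of $Y_{A_j}$ and $Y_{F\setminus A_j}$ gives the result.

{\bf (ii)} Apply (i) to $A$ and $F\setminus A$, with $w_1=w_2=1$ and $b_{12}=b_{21}=\beta$.
\end{proof}

\subsection{Random trees}
Let $H$ be a non-elementary hyperbolic group. Let $d$ be the Green metric of a symmetric random walk whose support is a finite generating set. We write $|x|=d(e,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$, so $0\leq(x|y)\leq\min\{|x|,|y|\}$. We need three known facts.

$\bullet$ The metric $d$ is left invariant and quasi-isometric to a word metric (\cite{blacherehm}). Hence balls grow at most exponentially.

$\bullet$ If $z$ lies on a word geodesic from $x$ to $y$, then $d(x,z)+d(z,y)-d(x,y)$ is bounded by a constant. This is Ancona's inequality; see \cite{blacherehm}.

$\bullet$ The metric is strongly hyperbolic, by a theorem of Nica and \v{S}pakula (\cite{nicas}). That is, after multiplying $d$ by a constant,
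\begin{equation}\label{eq:strong}
e^{-(x|y)}\leq e^{-(x|z)}+e^{-(z|y)}\quad\text{for all }x,y,z.
\end{equation}

Thus $\rho(x,y)=e^{-(x|y)}$ for $x\neq y$, and $\rho(x,x)=0$, defines a metric of diameter at most $1$. We call a set {\em $r$-separated} if its points are more than $r$ apart for $\rho$. The next lemma is the usual doubling property of the boundary, extended to the points of $H$.

\begin{lemma}\label{lem:doubling}
There are $C_0,h\geq1$ such that, for $0<r\leq R$, an $r$-separated subset $Y$ of a closed $\rho$-ball of radius $R$ has at most $C_0(R/r)^h$ points.
\end{lemma}

\begin{proof}
Following a word geodesic, we find a constant $b$ and, for $0\leq s\leq|x|$, a point $x[s]$ with $s\leq|x[s]|\leq s+b$ and $d(x[s],x)\leq|x|-s+b$. Then $(x|x[s])\geq s-b$.

We may suppose that $Y$ has two points. Fix $y_0$ in $Y$ and put $s=-\log\min\{2R,1\}$, so $(y|y_0)\geq s$ for all $y$ in $Y$. Let $k=-\log r+b+1$, so $k\geq s$. Put $\hat{y}=y$ if $|y|\leq k$, and $\hat{y}=y[k]$ otherwise. Then $\rho(y,\hat{y})\leq r/e$, so $y\mapsto\hat{y}$ is injective on $Y$. Let $z=y_0[s]$. Each of $(z|y_0)$, $(y_0|y)$ and $(y|\hat{y})$ is at least $s-b$, so $(z|\hat{y})\geq s-b-\log3$ by (\ref{eq:strong}). Hence
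\[
d(z,\hat{y})\leq k-s+4b+2\log3\leq\log(R/r)+\text{const}.
\]
We conclude by the exponential bound on balls.
\end{proof}

Put $M=2^hC_0$ and $q=(32M)^{-2}$. We rescale $d$ once more, without changing $\rho$, so that
\[
\rho(x,y)=q^{(x|y)}\quad\text{for }x\neq y.
\]
Fix a finite set $F\subset H$, an integer $L\geq1$, and an integer $J\geq\max_{x\in F}|x|+L+1$. The constants $C_1,C_2$ below will not depend on $F$, $L$ or $J$.

We use a standard kind of random hierarchical partition; compare \cite{frt,hytonenm}. For $0\leq j\leq J$, let $N_j$ be a maximal $q^j$-separated subset of $F$. Then $N_0$ is a singleton and $N_J=F$. Order $F$, and let $R_0,\dots,R_{J-1}$ be independent and uniform on $[1,2]$. For $y$ in $F$, let $\pi_j(y)$ be the first point of $N_j$ within distance $R_jq^j$ of $y$. The {\em ancestors} of $x$ are $x_J=x$ and $x_j=\pi_j(x_{j+1})$. Summing a geometric series gives
\begin{equation}\label{eq:ancestor}
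\rho(x,x_j)\leq4q^j.
\end{equation}
The sets $A_j(z)=\{x\in F:x_j=z\}$, for $z$ in $N_j$, are disjoint and cover $F$; some may be empty. Since $\rho(x,y)\geq q^{|x|}$ for $y\neq x$, (\ref{eq:ancestor}) shows that
\begin{equation}\label{eq:singleton}
x_j=x\ \text{ and }\ A_j(x)=\{x\}\quad\text{whenever }j\geq|x|+1.
\end{equation}

\begin{lemma}\label{lem:separate}
For $x,y$ in $F$ we have $\Prob(x_j\neq y_j)\leq4M(q^{-j}\rho(x,y))^{1/2}$.
\end{lemma}

\begin{proof}
If $\pi_j(v)\neq\pi_j(v')$, then some point of $N_j$ is within $R_jq^j$ of exactly one of $v,v'$. There are at most $2M$ candidates for this point, and each has probability at most $q^{-j}\rho(v,v')$. Now $x_{j+1}$ and $y_{j+1}$ are independent of $R_j$. Writing $P_j=\Prob(x_j\neq y_j)$ and using (\ref{eq:ancestor}), we get
\[
P_j\leq2Mq^{-j}\,\Ex\rho(x_{j+1},y_{j+1})\leq2Mq^{-j}\rho(x,y)+16MqP_{j+1}.
\]
The claim is trivial if $x=y$ or $q^{-j}\rho(x,y)\geq1$, which covers $j=J$. In the remaining cases it follows by downward induction, as $16Mq^{1/2}=1/2$.
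\end{proof}

We measure the error made by the random tree with the symmetric kernel
\[
c(x,y)=2\sum_{j=1}^J\Prob(x_j=y_j)-2(x|y)\quad(x\neq y),\qquad c(x,x)=0.
\]

\begin{lemma}\label{lem:error}
There is a constant $C_1$ such that $|c|\leq C_1$ and
\[
|c(x,y)-c(x',y)|\leq C_1\Bigl(\frac{\rho(x,x')}{\rho(x,y)}\Bigr)^{1/2}
\quad\text{if }x\neq y\text{ and }\rho(x,x')\leq\tfrac12\rho(x,y).
\]
\end{lemma}

\begin{proof}
Let $x\neq y$. By (\ref{eq:ancestor}), $x_j=y_j$ forces $j<(x|y)+1$. By Lemma \ref{lem:separate}, $\sum_{j\leq(x|y)}\Prob(x_j\neq y_j)\leq8M$. Thus $|c|\leq2(1+8M)$.

For the second estimate, let $\varepsilon=\rho(x,x')/\rho(x,y)\leq1/2$. Then $x'\neq y$, and the triangle inequality for $\rho$ gives $|(x|y)-(x'|y)|\leq2\varepsilon\leq1$. Hence only the indices $j<(x|y)+2$ contribute to the two sums of probabilities. These sums therefore differ by at most
\[
\sum_{j<(x|y)+2}\Prob(x_j\neq x'_j)\leq8Mq^{-1}\varepsilon^{1/2}.\qedhere
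\]
\end{proof}

\subsection{The constant of a hyperbolic group}

\begin{theorem}\label{theo:hyp}
For every hyperbolic group $H$ there is $p_0$ such that $\Lambda_p(H)=1$ whenever $\max\{p,p'\}\geq p_0$.
\end{theorem}

\begin{proof}
Elementary hyperbolic groups are amenable, so we may use the notation above. We will find $L$ and $p_0$, independent of $F$, such that on $F$
\begin{equation}\label{eq:goal}
\knorm{e^{-t\zeta d}}\leq e^{8(L+2)t}\quad\text{for }p\geq p_0,\ t>0,\ |\zeta-1|\leq\tfrac1{40}.
\end{equation}
The same bound then holds on $H$. As $d$ is symmetric, it holds also if $p'\geq p_0$. Since $|xy^{-1}|=d(x^{-1},y^{-1})$, Corollary \ref{cor:analytic} with $\psi(x)=|x|$ will give the theorem.

We first split $c$ into levels. For $1\leq j\leq J$, let $j'=\max\{j-L,0\}$. For $z,z'$ in $N_j$ put
\[
\hat{z}=\pi_{j'}\circ\dots\circ\pi_{j-1}(z),\qquad c_j(z,z')=c(z,z')-c(\hat{z},\hat{z}').
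\]
Then $c_j(z,z)=0$. We have $c(x_0,y_0)=0$, and $x_j=x$ for $j>J-L$ by (\ref{eq:singleton}). So, for every outcome, a telescoping sum gives
\begin{equation}\label{eq:telescope}
\sum_{j=1}^Jc_j(x_j,y_j)=L\,c(x,y).
\end{equation}
For $z\neq z'$ in $N_j$, let $m=m(z,z')=j-(z|z')$. Both $\rho(z,\hat{z})$ and $\rho(z',\hat{z}')$ are at most $4q^{j-L}=4q^{m-L}\rho(z,z')$. If $m\geq L+1$, we apply the second estimate of Lemma \ref{lem:error} in each variable in turn. Otherwise we use $|c|\leq C_1$. In both cases, with $C_2=5C_1q^{-1/2}$,
\[
|c_j(z,z')|\leq C_2\,q^{(m-L)_+/2}.
\]

Next, for $z$ in $F$ we define weights
\[
w_j(z)=q^{(j-L-|z|)_+/4}.
\]
As $(z|z')\leq\min\{|z|,|z'|\}$, both $w_j(z)$ and $w_j(z')$ are at least $q^{(m-L)_+/4}$. For fixed $z'$ and an integer $i\geq1$, Lemma \ref{lem:doubling} shows that at most $C_0q^{-hi}$ points $z$ of $N_j$ have $m(z,z')\leq i$. Hence, for $p\geq4h+4$,
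\begin{align*}
\sum_{z\neq z'}\frac{|c_j(z,z')|^p}{w_j(z)^{p-1}w_j(z')}
&\leq C_2^p\sum_{z\neq z'}q^{p(m-L)_+/4}\\
&\leq C_2^p\sum_{k=0}^\infty C_0q^{-h(L+k+1)}q^{pk/4}
\leq2C_0C_2^p\,q^{-h(L+1)}.
\end{align*}
Now fix $L\geq80C_2$, and then $p_0\geq4h+4$ with $2^{p_0}\geq2C_0q^{-h(L+1)}$. Let $p\geq p_0$ and $|\zeta-1|\leq1/40$. The estimate above shows that the matrix $\zeta c_j/L$ and the weights $w_j$ satisfy the hypothesis of Lemma \ref{lem:absorb} (i). Put
\[
D_j=\sum_{z\in N_j}w_j(z)\chi_{A_j(z)},\qquad E_j(x,y)=\frac1Lc_j(x_j,y_j).
\]
Then $\frac12D_j+\zeta E_j\in\fC_p$. Also $(\zeta-\frac12)D_j\in\fC_p$, by Lemma \ref{lem:absorb} (ii). Therefore
\begin{equation}\label{eq:incone}
\zeta(D_j+E_j)\in\fC_p.
\end{equation}

It remains to sum over the levels. If $w_j(z)<1$ then $j>|z|+1$, so (\ref{eq:singleton}) gives $z\in N_j$ and $A_j(z)=\{z\}$. Hence, for $x\neq y$,
\[
D_j(x,y)=w_j(x)+w_j(y)-2\cdot1_{\{x_j=y_j\}}.
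\]
By (\ref{eq:telescope}) and the definition of $c$, we get for $x\neq y$
\[
\Ex\sum_{j=1}^J(D_j+E_j)(x,y)=\sum_{j=1}^J\bigl(w_j(x)+w_j(y)\bigr)-2(x|y).
\]
The left side vanishes for $x=y$. In other words, $\Ex\sum_j(D_j+E_j)=d+W$, where
\[
W(x,y)=(W_x+W_y)1_{\{x\neq y\}},\qquad W_x=\sum_{j=1}^Jw_j(x)-|x|.
\]
The expectation is a finite convex combination, so (\ref{eq:incone}) gives $\zeta(d+W)\in\fC_p$. From the definition of the weights, $0\leq W_x\leq L+2$, and so $\knorm{W}\leq4(L+2)$. Thus
\[
\knorm{e^{-t\zeta d}}\leq\knorm{e^{-t\zeta(d+W)}}\knorm{e^{t\zeta W}}\leq e^{8(L+2)t},
\]
which is (\ref{eq:goal}).
\end{proof}

\section{Functorial Properties and Examples}

\subsection{Unions, products and lattices}
The following facts are standard for $p=2$; the induction in (iv) is due to Haagerup (\cite{haagerup}). We check that the usual formulas work for all $p$.

\begin{proposition}\label{prop:permanence}
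Let $H$, $H'$ and $H_n$ denote discrete groups.

{\bf (i)} If $H$ is the increasing union of subgroups $H_n$, then $\Lambda_p(H)\leq\sup_n\Lambda_p(H_n)$.

{\bf (ii)} $\Lambda_p(H\times H')\leq\Lambda_p(H)\Lambda_p(H')$.

{\bf (iii)} $\Lambda_p(H\rtimes\Zee)\leq\Lambda_p(H)$.

{\bf (iv)} If $H$ is a cocompact lattice in a Lie group $G$, then $\Lambda_p(G)\leq\Lambda_p(H)$.
\end{proposition}

\begin{proof}
In each case we start with finitely supported functions $\varphi$ which tend to $1$ pointwise, and finish with Proposition \ref{prop:feichtinger}.

{\bf (i)} Write $x=a(x)r(x)$, with $a(x)$ in $H_n$ and $r(x)$ in a set of coset representatives. The extension by zero of a function $\varphi$ on $H_n$ has kernel $1_{\{r(x)=r(y)\}}\varphi(a(x)a(y)^{-1})$. Hence its norm is at most $\mnorm{\varphi}$.

{\bf (ii)} This follows from submultiplicativity of the norm on kernels.

{\bf (iii)} Let $t$ generate $\Zee$, and let $\deg:H\rtimes\Zee\to\Zee$ be the quotient map. Extend $\varphi$ by zero and put $\tilde{\varphi}(g)=\frac1m\sum_{i,j=1}^m\varphi(t^igt^{-j})$. This is finitely supported. With $I_x=\deg x+\{1,\dots,m\}$ and $x_l=t^{l-\deg x}xt^{-l}\in H$, we have
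\[
\tilde{\varphi}(xy^{-1})=\frac1m\sum_{l\in\Zee}1_{I_x}(l)1_{I_y}(l)\varphi(x_ly_l^{-1}).
\]
So $\mnorm{\tilde{\varphi}}\leq\mnorm{\varphi}$ by Lemma \ref{lem:superpose}. As $\varphi\to1$ we get $\tilde{\varphi}(g)\to(1-|\deg g|/m)_+$, and we then let $m\to\infty$.

{\bf (iv)} Let $\Omega$ be a relatively compact Borel fundamental domain for $G/H$, of measure $1$. Define the cocycle $a:G\times\Omega\to H$ by $g\omega\in\Omega\,a(g,\omega)$. Then
\[
\tilde{\varphi}(g)=\int_\Omega\varphi(a(g,\omega))\,d\omega=\sum_{s\in H}\varphi(s)\,|\Omega\cap g^{-1}\Omega s|
\]
is continuous and compactly supported. Invariance of the measure on $G/H$ gives $\tilde{\varphi}(xy^{-1})=\int_\Omega\varphi(a(x,\omega)a(y,\omega)^{-1})\,d\omega$, so $\mnorm{\tilde{\varphi}}\leq\mnorm{\varphi}$. For $g$ in a compact set, $a(g,\omega)$ takes finitely many values. Hence $\tilde{\varphi}\to1$ uniformly on compact sets.
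\end{proof}

\subsection{Groups which are not weakly amenable}
We recall from \cite{cowlingh,haagerup} that $\Lambda_2$ does not increase on passing to a subgroup of a discrete group, is multiplicative on direct products, and equals $2n-1$ for every lattice in $\Sp(n,1)$, $n\geq2$.

Realise $\Sp(n,1)$ by means of the form $|x_0|^2-|x_1|^2-\dots-|x_n|^2$, and let $H_n$ be the subgroup of matrices with entries in $\Zee+\Zee i+\Zee j+\Zee k$. It is a lattice, by the theorem of Borel and Harish-Chandra. Adjoining a basis vector gives an inclusion $H_n\subset H_{n+1}$, and we put $H_\infty=\bigcup_nH_n$.

\begin{theorem}\label{theo:examples}
{\bf (i)} The countable group $H_\infty$ is $p$-weakly amenable for every $p\neq2$, but it is not weakly amenable.

{\bf (ii)} Let $H$ be a cocompact lattice in $\Sp(2,1)$. The finitely generated group $H\wr\Zee$ is not weakly amenable, but $\Lambda_p(H\wr\Zee)=1$ whenever $\max\{p,p'\}$ is large enough.
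\end{theorem}

\begin{proof}
{\bf (i)} Theorem \ref{theo:sp} and Proposition \ref{prop:permanence} (i) give $\Lambda_p(H_\infty)\leq6p^2/(p-2)^2$. On the other hand, $\Lambda_2(H_\infty)\geq2n-1$ for all $n\geq 2$.

{\bf (ii)} The group $H$ is hyperbolic, and $H\wr\Zee=(\bigoplus_\Zee H)\rtimes\Zee$. So Theorem \ref{theo:hyp} and Proposition \ref{prop:permanence} (i)--(iii) give the value of $\Lambda_p$. On the other hand, $\Lambda_2(H\wr\Zee)\geq\Lambda_2(H^k)=3^k$ for all $k$.
\end{proof}

\begin{corollary}
Let $G$ be a connected simple Lie group with finite centre. For all sufficiently large $p$, we have $\Lambda_p(G)=1$ if $G$ has real rank at most one, and $\Lambda_p(G)=\infty$ otherwise.
\end{corollary}

\begin{proof}
In rank zero $G$ is compact. In rank one it has a cocompact lattice, by Borel's theorem, and this lattice is hyperbolic. We apply Theorem \ref{theo:hyp} and Proposition \ref{prop:permanence} (iv). The case of higher rank is Vergara's theorem (\cite{vergara}).
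\end{proof}

\section{Discussion}

\subsection{On the values of the constants}
Both of our constructions break down at $p=2$, as they must. The region $\Sigma$ collapses to the ray $[1,\infty)$, and the random variable $Z$ of Lemma \ref{lem:absorb} cannot exist. We have proved no non-trivial lower bound for $p\neq2$, and do not claim that Theorem \ref{theo:sp} is sharp. {\em What is the exact value of $\Lambda_p(\Sp(n,1))$? Is the least admissible $p_0$ in Theorem \ref{theo:hyp} controlled by the conformal dimension of the boundary?}

\subsection{The $p$-approximation property}
An, Lee and Ruan also defined a $p$-analogue of the approximation property of Haagerup and Kraus (\cite{haagerupk}). The latter property passes to increasing unions and to extensions, so both groups in Theorem \ref{theo:examples} have it. Thus our examples leave the following question open. {\em Does the $p$-approximation property depend on $p$?}

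\begin{thebibliography}{99}

\bibitem{anleeruan}
G.~An, J.-J.~Lee and Z.-J.~Ruan.
\newblock On $p$-approximation properties for $p$-operator spaces,
\newblock J. Funct. Anal. 259 (2010) 933--974.

\bibitem{blacherehm}
S.~Blach\`{e}re, P.~Ha\"{\i}ssinsky and P.~Mathieu.
\newblock Harmonic measures versus quasiconformal measures for hyperbolic groups,
\newblock Ann. Sci. \'{E}c. Norm. Sup\'{e}r. (4) 44 (2011) 683--721.

\bibitem{bridsonh}
M.R.~Bridson and A.~Haefliger.
\newblock Metric Spaces of Non-Positive Curvature,
\newblock Springer, Berlin, 1999.

\bibitem{decanniereh}
J.~de Canni\`{e}re and U.~Haagerup.
\newblock Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups,
\newblock Amer. J. Math. 107 (1985) 455--500.

\bibitem{chung}
Y.C.~Chung.
\newblock On some $p$-approximation properties of discrete groups and $\ell^p$ uniform Roe algebras,
\newblock preprint (2026), {\tt arXiv:2606.27230}.

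\bibitem{cowlingh}
M.~Cowling and U.~Haagerup.
\newblock Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one,
\newblock Invent. Math. 96 (1989) 507--549.

\bibitem{daws}
M.~Daws.
\newblock $p$-Operator spaces and Fig\`{a}-Talamanca--Herz algebras,
\newblock J. Operator Theory 63 (2010) 47--83.

\bibitem{epperson}
J.B.~Epperson.
\newblock The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel,
\newblock J. Funct. Anal. 87 (1989) 1--30.

\bibitem{frt}
J.~Fakcharoenphol, S.~Rao and K.~Talwar.
\newblock A tight bound on approximating arbitrary metrics by tree metrics,
\newblock J. Comput. System Sci. 69 (2004) 485--497.

\bibitem{farauth}
J.~Faraut and K.~Harzallah.
\newblock Distances hilbertiennes invariantes sur un espace homog\`{e}ne,
\newblock Ann. Inst. Fourier 24 (1974) 171--217.

\bibitem{haagerup}
U.~Haagerup.
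\newblock Group C*-algebras without the completely bounded approximation property,
\newblock J. Lie Theory 26 (2016) 861--887.

\bibitem{haagerupk}
U.~Haagerup and J.~Kraus.
\newblock Approximation properties for group C*-algebras and group von Neumann algebras,
\newblock Trans. Amer. Math. Soc. 344 (1994) 667--699.

\bibitem{herz2}
C.~Herz.
\newblock Harmonic synthesis for subgroups,
\newblock Ann. Inst. Fourier 23 (1973) 91--123.

\bibitem{herz}
C.~Herz.
\newblock Une g\'{e}n\'{e}ralisation de la notion de transform\'{e}e de Fourier--Stieltjes,
\newblock Ann. Inst. Fourier 24 (1974) 145--157.

\bibitem{hytonenm}
T.~Hyt\"{o}nen and H.~Martikainen.
\newblock Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces,
\newblock J. Geom. Anal. 22 (2012) 1071--1107.

\bibitem{knudby}
S.~Knudby.
\newblock Semigroups of Herz--Schur multipliers,
\newblock J. Funct. Anal. 266 (2014) 1565--1610.

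\bibitem{nicas}
B.~Nica and J.~\v{S}pakula.
\newblock Strong hyperbolicity,
\newblock Groups Geom. Dyn. 10 (2016) 951--964.

\bibitem{ozawa}
N.~Ozawa.
\newblock Weak amenability of hyperbolic groups,
\newblock Groups Geom. Dyn. 2 (2008) 271--280.

\bibitem{oztops}
S.~\"{O}ztop and N.~Spronk.
\newblock $p$-Operator space structure on Feichtinger--Fig\`{a}-Talamanca--Herz Segal algebras,
\newblock arXiv preprint, August 2012. Numbering refers to this version.

\bibitem{vergara}
I.~Vergara.
\newblock The $p$-approximation property for simple Lie groups with finite center,
\newblock J. Funct. Anal. 273 (2017) 3463--3503.

\bibitem{weissler}
F.B.~Weissler.
\newblock Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup,
\newblock J. Funct. Anal. 32 (1979) 102--121.

\bibitem{yu}
G.~Yu.
\newblock Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces,
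\newblock Geom. Funct. Anal. 15 (2005) 1144--1151.

\end{thebibliography}
\end{document}
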